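\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\pat}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}
\title{Classical Solutions of Backward Stochastic Integral Partial Differential Equations from It\^o's Formula}
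\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We give a short proof of the stochastic Feynman--Kac formula of Chen and Tang for degenerate semi-linear systems of backward stochastic integral partial differential equations with random coefficients. The stochastic flow $X$ and the solution $Y$ of the associated backward equation are regarded as processes in one Hilbert space of functions. By the implicit function theorem, $Y_t(X_t^{-1}(x))$ is a $C^2$ function of the pair $(X_t,Y_t)$, and It\^o's formula for this function is the system to be solved. The existence proof needs no equation for the inverse flow, no theory of stochastic partial differential equations and no It\^o--Wentzell formula. We also prove uniqueness under an integrability condition, and show that uniqueness fails without one.

\section{Introduction}

Backward stochastic partial differential equations (BSPDEs) take the place of backward Kolmogorov equations when the coefficients are random. They occur as adjoint equations in control under partial observation \cite{Ben} and as Bellman equations of non-Markovian control problems \cite{Pe}.

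Their solvability is usually derived from a priori estimates in Sobolev spaces. See Ma and Yong \cite{MY}, Hu, Ma and Yong \cite{HMY} and Du and Zhang \cite{DZ} for degenerate equations, and Meng and Zhang \cite{MZ} for equations with jumps. Tang \cite{Ta} found a probabilistic construction, in which the solution of a backward stochastic differential equation (BSDE) is composed with the inverse of a stochastic flow. Chen and Tang \cite{CT} carried it over to equations with jumps. Xiong, Xu, Xu and Yang \cite{XXXY} have recently used it for a linear Brownian equation with unbounded coefficients.

Let $(\Omega,\mF,P)$ be a complete probability space carrying a $d$-dimensional Brownian motion $W$ and an independent Poisson point process with marks in $(E,\mE,v)$, where $v(E)<\infty$. Let $N$ be its counting measure and $\tN(de\,dt):=N(de\,dt)-v(de)dt$. Let $\{\mF_t\}_{0\le t\le T}$ be the augmented filtration generated by $W$ and $N$, and $\mP$ its predictable $\sigma$-field. We use this choice of filtration only for martingale representation, which is also needed to solve the BSDEs in \cite{CT}.

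We study the system of backward stochastic integral partial differential equations (BSIPDEs)
\begin{equation}\label{bsipde}
\left\{
\begin{aligned}
dp(t,x)={}&-\big[\mL p+\mM q+f(t,x,p,\hat q,\hat r)\big]dt+\int_E(r-\hat r)(t,e,x)\,v(de)dt\\
&+q^j(t,x)\,dW^j_t+\int_E r(t,e,x)\,\tN(de\,dt),\qquad (t,x)\in[0,T]\times\R^n,\\
p(T,x)={}&\varphi(x).
\end{aligned}\right.
\end{equation}
Here $p$ and $r$ take values in $\R^l$ and $q$ in $\R^{l\times d}$. A superscript $j$ marks the $j$-th column of a matrix and is summed over $1,\dots,d$ when repeated. We have set
\begin{align*}
&\mL p:=\tfrac12\pat^2p\,(\sigma^j,\sigma^j)+\pat p\,\bar b,\qquad \mM q:=\pat q^j\,\sigma^j,\qquad \bar b:=b-\int_Eg\,v(de),\\
&\phi_{t,e}(x):=x+g(t,e,x),\qquad \hat q(t,x):=q(t,x)+\pat p(t-,x)\sigma(t,x),\\
&\hat r(t,e,x):=r(t,e,\phi_{t,e}(x))+p(t-,\phi_{t,e}(x))-p(t-,x).
\end{align*}
The associated forward-backward equation is
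\begin{align}
dX_t&=b(t,X_t)dt+\sigma^j(t,X_t)dW^j_t+\int_Eg(t,e,X_{t-})\tN(de\,dt),& X_0&=x,\label{sde}\\
dY_t&=-f(t,X_t,Y_t,Z_t,U_t)dt+Z^j_tdW^j_t+\int_EU_t(e)\tN(de\,dt),& Y_T&=\varphi(X_T).\label{bsde}
\end{align}
We view its solution as a function of $x$. The main theorem of Chen and Tang \cite[Theorem 5.2]{CT} states that
\begin{equation}\label{formula}
\begin{aligned}
p(t,x)&:=Y_t(X_t^{-1}(x)),\\
q(t,x)&:=Z_t(X_{t-}^{-1}(x))-\pat p(t-,x)\sigma(t,x),\\
r(t,e,x)&:=p(t-,\phi_{t,e}^{-1}(x))-p(t-,x)+U_t\big(e,X_{t-}^{-1}(\phi_{t,e}^{-1}(x))\big)
\end{aligned}
\end{equation}
is a classical solution of \eqref{bsipde}. These formulas are equivalent to
\begin{equation}\label{formula2}
p(t,\cdot)\circ X_t=Y_t,\qquad \hat q(t,\cdot)\circ X_{t-}=Z_t,\qquad \hat r(t,e,\cdot)\circ X_{t-}=U_t(e).
\end{equation}

Earlier arguments first find the dynamics of $X_t^{-1}(x)$ and then substitute them into $Y_t(\cdot)$ by an It\^o--Wentzell formula. In \cite{CT} the first step solves a degenerate forward equation by Galerkin approximation, vanishing viscosity and weighted estimates. Leahy and Mikulevi\v{c}ius \cite{LM1,LM2} derive that equation, for more general jumps, from Taylor expansions along partitions, interlacing and a limit theorem for flows. For continuous flows one can instead solve an auxiliary stochastic differential equation, as Bismut \cite{Bi} and Kunita \cite{Ku90} do. The second step needs a smooth version of $(Y,Z,U)$, which \cite{CT} obtains from $L^p$ estimates, difference quotients and Kolmogorov's criterion.

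We replace both steps by one observation. On a Sobolev space embedded in $C^2$, the map $(\Phi,F)\mapsto F(\Phi^{-1}(x))$ is of class $C^2$. In the direction of the Brownian coefficients of $(X,Y)$, its first derivative is $q$, and half its second derivative is $-\mM q-\frac12\pat^2p\,(\sigma^j,\sigma^j)$. Its increment at a jump is $r$. So It\^o's formula for this map is \eqref{bsipde}, and the local bounds required of a classical solution follow from the compactness of a c\`adl\`ag path. A smooth version of $(Y,Z,U)$ is obtained by Picard iteration in the same Sobolev space.

The representation \eqref{formula} is due to \cite{Ta,CT}, and the use of Sobolev spaces of maps also has a history. Differentiability of composition on such spaces is a basic tool of Ebin and Marsden \cite{EM}. Brze\'zniak and Elworthy \cite{BE} treat stochastic flows as processes in them. Closest in spirit are Maurelli, Modin and Schmeding \cite{MMS} and Brze\'zniak, Maurelli and Schmeding \cite{BMS}, who use stochastic calculus on such spaces to pass between the Lagrangian and Eulerian forms of the stochastic Euler equations. We have not seen this device applied to BSPDEs.

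In Section 2 we state the assumptions and the two classical results that we quote. Section 3 contains It\^o's formula and the derivatives of the above map. In Section 4 the BSDE is solved in the Sobolev space. Existence and uniqueness for \eqref{bsipde} are proved in Section 5.

\section{Notations and preliminary results}

Fix an integer $k>2+n/2$. We write $\pat$ and $\pat^2$ for the first and second derivatives in $x$, $\gamma$ for a multi-index, $B_R$ for the open ball of radius $R$ about the origin, and $|u|_v$ for the norm in $L^2(v)$. The coefficients $b,\sigma,g,f$ are predictable and jointly measurable in all their arguments, and $\varphi$ is $\mF_T\otimes\mB(\R^n)$ measurable. The following conditions are assumed throughout, with bounds uniform in all variables.

\medskip
\noindent\textbf{(C1)} The functions $b,\sigma,g$ are $C^{k+1}$ in $x$ and are bounded together with their derivatives up to order $k+1$.

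\noindent\textbf{(C2)} Each $\phi_{t,e}$ is a homeomorphism of $\R^n$, and $\det(I+\pat g)$ is bounded below by a positive constant.

\noindent\textbf{(C3)} We have $f(t,x,y,z,u)=f_0(t,x,y)+\Lambda_t(z,u)$, where
\[
\Lambda_t(z,u):=A^j_tz^j+\int_E\Gamma_t(e)u(e)\,v(de)
\]
and $A^1,\dots,A^d,\Gamma$ are predictable $l\times l$ matrices with $|A^j_t|$ and $|\Gamma_t|_v$ bounded.

\noindent\textbf{(C4)} The functions $f_0(t,\cdot,\cdot)$ and $\varphi$ are $C^k$. Their values at the origin and their derivatives of orders $1,\dots,k$ are bounded.

\medskip
\noindent Conditions (C1)--(C3) are those of \cite[Theorem 5.2]{CT}. Condition (C4) asks for one derivative less than is assumed there.

We quote two classical results, both also taken as known in \cite{CT}. The first goes back to Fujiwara and Kunita \cite{FK,Ku04}. In the form below it is contained in \cite[Theorem 2.1]{LM1}, with $\beta=k+1$ and $\beta'=k+\frac12$.

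\begin{lem}\label{flow}
The solution of \eqref{sde} has a version such that, almost surely, every $X_t$ is a $C^k$ diffeomorphism of $\R^n$ and $t\mapsto X_t$ is c\`adl\`ag in $C^k_{\rm loc}$. For $|\gamma|\le k$ and $\kappa\ge2$,
\[
\EE\sup_{t\le T}|\pat^\gamma X_t(x)|^\kappa\le C_\kappa(1+|x|)^{2\kappa}.
\]
\end{lem}

The second is due to Tang and Li \cite{TL}; see also \cite[Theorem 2.1]{BBP}.

\begin{lem}\label{tl}
Let $F(t,y,z,u)$ be predictable and uniformly Lipschitz in $(y,z,u)\in\R^l\times\R^{l\times d}\times L^2(v;\R^l)$, with $\EE\int_0^T|F(t,0,0,0)|^2dt<\infty$. The BSDE with generator $F$ and a square integrable terminal value has a unique solution such that $\EE\big[\sup_t|Y_t|^2+\int_0^T(|Z_t|^2+|U_t|_v^2)dt\big]<\infty$.
\end{lem}

Put $\mu(dx):=e^{-|x|^2}dx$, and let $\HH$ be the separable Hilbert space of real functions on $\R^n$ with
\[
\|F\|^2:=\sum_{|\gamma|\le k}\int_{\R^n}|\pat^\gamma F|^2d\mu<\infty .
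\]
It contains all polynomials. By Sobolev's theorem, restriction maps $\HH$ continuously into $C^{2,\theta}(\bar B_R)$ for some $\theta>0$ and every $R$. Countably many point evaluations separate the elements of $\HH$ and generate its Borel $\sigma$-field. Thus measurability and stochastic integral identities in $\HH$ can be checked at each point $x$.

For a random function $F$ we write $[F]_\kappa:=\EE\int|F|^\kappa d\mu$. Let $\Psi$ be a function with the bounds in (C4), and let all derivatives of $V$ up to order $k$ lie in every $L^\kappa(\mu)$, $\kappa<\infty$. The chain rule gives
\begin{equation}\label{chain}
|\pat^\gamma(\Psi\circ V)|\le C|\pat^\gamma V|+C\Big(1+\sum_{|\gamma'|<|\gamma|}|\pat^{\gamma'}V|\Big)^k,\qquad|\gamma|\le k.
\end{equation}

An \emph{It\^o process with coefficients $(\alpha,\beta,\zeta)$} in a separable Hilbert space $\KK$ is an adapted c\`adl\`ag process of the form
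\[
dV_t=\alpha_t\,dt+\beta^j_t\,dW^j_t+\int_E\zeta_t(e)\,N(de\,dt),
\]
where $\alpha$ is progressive, $\beta$ and $\zeta$ are predictable, and $\int_0^T(\|\alpha_t\|+\|\beta_t\|^2)dt<\infty$ almost surely. Since $v(E)<\infty$, the last integral is a finite sum.

By Lemma \ref{flow}, $[\sup_t|\pat^\gamma X_t|]_\kappa<\infty$ for all $|\gamma|\le k$ and $\kappa\ge2$. By dominated convergence $X$ is c\`adl\`ag in $\HH^n$. By \eqref{chain} and \eqref{sde} it is an It\^o process there, with coefficients
\begin{equation}\label{Xcoef}
\big(\bar b(t,X_{t-}),\ \sigma(t,X_{t-}),\ g(t,e,X_{t-})\big).
\end{equation}
In particular $X_t=\phi_{t,e}\circ X_{t-}$ if $(t,e)$ is an atom of $N$, and $X_t=X_{t-}$ at all other times. Hence every $X_{t-}$ is a $C^k$ diffeomorphism too.

\section{It\^o's formula and the inverse flow}

\subsection{It\^o's formula on an open set}

The following form of It\^o's formula is standard. We include its reduction to finite dimensions, because our function is defined only on an open set.

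\begin{lem}\label{ito}
Let $V$ be an It\^o process in $\KK$ with coefficients $(\alpha,\beta,\zeta)$. Let $\Theta$ be a $C^2$ map from an open set $\mathcal D\subset\KK$ to $\R^l$. Suppose that almost surely $V_t,V_{t-}\in\mathcal D$ for all $t$. Then, with the derivatives taken at $V_{t-}$,
\[
d\Theta(V_t)=\Big[D\Theta\,\alpha_t+\tfrac12D^2\Theta(\beta_t^j,\beta_t^j)\Big]dt+D\Theta\,\beta^j_t\,dW_t^j+\int_E\big[\Theta(V_{t-}+\zeta_t(e))-\Theta(V_{t-})\big]N(de\,dt).
\]
\end{lem}

\begin{proof}
Let $\pi_m$ be orthogonal projections of finite rank increasing to the identity. The finite-dimensional formula holds for $\pi_mV$ on $[0,\tau_m)$, where
\[
\tau_m:=\inf\{t:\operatorname{dist}(\pi_mV_t,\KK\setminus\mathcal D)\le1/m\},\qquad\inf\emptyset:=\infty.
\]
Almost surely $\{V_t,V_{t-}:t\le T\}$ is a compact subset of $\mathcal D$, so $\pi_m$ tends to the identity uniformly on it. Hence $\tau_m=\infty$ for large $m$, and $(D^i\Theta)\circ\pi_m\to D^i\Theta$ uniformly on this set for $i=0,1,2$. By dominated convergence, the $dt$ integrands converge in $L^1(0,T)$ and the $dW$ integrands in $L^2(0,T)$, almost surely. The Brownian integrals therefore converge uniformly in probability. The jump term is a finite sum and converges term by term.
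\end{proof}

\subsection{Composition with an inverse}

The embedding into $C^{2,\theta}(\bar B_R)$ and Taylor's formula show that $y\mapsto\delta_y$ is a $C^2$ map from $\R^n$ to the dual of $\HH$. So the evaluation map $\ev(F,y):=F(y)$ is $C^2$ on $\HH\times\R^n$.

Let $\mO$ be the set of $\Phi\in\HH^n$ with the following property: for some $R$, the map $\Phi$ has exactly one zero in $\bar B_R$, this zero lies in $B_R$, and $\pat\Phi$ is invertible there. Since the balls are nested, the zero does not depend on $R$. Call it $\xi(\Phi)$ and define
\[
\Theta(\Phi,F):=F(\xi(\Phi)),\qquad(\Phi,F)\in\mO\times\HH^l.
\]
If $\Phi\in\HH^n$ is a diffeomorphism of $\R^n$ and $x\in\R^n$, then $\Phi-x\in\mO$ and
\begin{equation}\label{theta}
\xi(\Phi-x)=\Phi^{-1}(x),\qquad\Theta(\Phi-x,F)=F(\Phi^{-1}(x)).
\end{equation}

\begin{lem}\label{key}
(i) The set $\mO$ is open, and $\xi$ and $\Theta$ are $C^2$.

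(ii) Let $\Phi\in\HH^n$ be a diffeomorphism of $\R^n$. Write $F\in\HH^l$ and $w\in\HH^n\times\HH^l$ as $F=u\circ\Phi$ and $w=(a\circ\Phi,c\circ\Phi)$, with $C^2$ functions $u,a,c$. Put $Q:=c-\pat u\,a$. Then at the point $(\Phi-x,F)$,
\[
D\Theta\,w=Q(x),\qquad\tfrac12D^2\Theta(w,w)=-\big[\pat Q\,a+\tfrac12\pat^2u\,(a,a)\big](x).
\]
\end{lem}

\begin{proof}
(i) Let $\Phi_0\in\mO$, with radius $R$. Apply the implicit function theorem to the equation $\ev(\Phi,y)=0$. It gives an open neighborhood $B'\subset B_R$ of $\xi(\Phi_0)$ in which every $\Phi$ near $\Phi_0$ has exactly one zero. This zero is nondegenerate and is a $C^2$ function of $\Phi$. On the compact set $\bar B_R\setminus B'$ the function $|\Phi_0|$ has a positive minimum, so $\Phi$ has no zero there when it is near $\Phi_0$. Thus $\mO$ is open and $\xi$ is $C^2$. So is $\Theta(\Phi,F)=\ev(F,\xi(\Phi))$.

(ii) For small $\eps$ put $x_\eps:=\Phi\big(\xi(\Phi-x+\eps\,a\circ\Phi)\big)$. Then $x_\eps\to x$ and $x_\eps+\eps a(x_\eps)=x$. Hence, with all functions on the right evaluated at $x$,
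\[
x_\eps=x-\eps a+\eps^2\pat a\,a+o(\eps^2).
\]
It follows that
\begin{align*}
\Theta\big((\Phi-x,F)+\eps w\big)&=u(x_\eps)+\eps c(x_\eps)\\
&=u+\eps Q+\eps^2\big[\pat u\,\pat a\,a+\tfrac12\pat^2u\,(a,a)-\pat c\,a\big]+o(\eps^2).
\end{align*}
It remains to note that $\pat Q\,a=\pat c\,a-\pat^2u\,(a,a)-\pat u\,\pat a\,a$.
\end{proof}

\section{BSDEs with jumps}

We begin with the usual energy estimate, in a form that will also give uniqueness.

\begin{lem}\label{energy}
Let $dY_t=-F_tdt+Z^j_tdW^j_t+\int_EU_t(e)\tN(de\,dt)$ in $\R^l$, where $\EE\sup_t|Y_t|^2<\infty$ and $\int_0^T(|Z_t|^2+|U_t|^2_v)dt<\infty$ almost surely. Suppose that $|F|\le|h|+L(|Y|+|Z|+|U|_v)$ with $\EE\int_0^T|h_t|^2dt<\infty$. Then, for a constant $C=C(L,T)$,
\begin{equation}\label{en}
|Y_t|^2+\EE\Big[\int_t^T(|Z_s|^2+|U_s|_v^2)ds\,\Big|\,\mF_t\Big]\le C\,\EE\Big[|Y_T|^2+\int_t^T|h_s|^2ds\,\Big|\,\mF_t\Big].
\end{equation}
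\end{lem}

\begin{proof}
For $\lambda:=1+2L+4L^2$ we have $2|Y||F|\le\lambda|Y|^2+|h|^2+\frac12(|Z|^2+|U|_v^2)$. Apply It\^o's formula to $e^{\lambda s}|Y_s|^2$ on $[t,\tau_m]$, where
\[
\tau_m:=T\wedge\inf\Big\{t'\ge t:\int_t^{t'}(|Z_s|^2+|U_s|_v^2)ds\ge m\Big\}.
\]
The stopped stochastic integrals are martingales, so conditioning on $\mF_t$ gives \eqref{en} with $\tau_m$ in place of $T$. Since $\tau_m=T$ for large $m$ almost surely, dominated and monotone convergence complete the proof.
\end{proof}

Next we solve a linear equation in $\HH^l$. The point is that $\Lambda$ does not depend on $x$. Let $\mathcal H$ be the Hilbert space of predictable $\HH^l$-valued processes $h$ with $\EE\int_0^T\|h_t\|^2dt<\infty$.

\begin{lem}\label{linear}
For $\eta\in L^2(\mF_T;\HH^l)$ and $h\in\mathcal H$, the equation
\begin{equation}\label{lin}
dY_t=-\big[h_t+\Lambda_t(Z_t,U_t)\big]dt+Z^j_tdW^j_t+\int_EU_t(e)\tN(de\,dt),\qquad Y_T=\eta,
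\end{equation}
has a solution $S(\eta,h)=(Y,Z,U)$, linear in $(\eta,h)$, with $Y$ c\`adl\`ag in $\HH^l$ and
\begin{equation}\label{sq}
\EE\Big[\sup_{t\le T}\|Y_t\|^2+\int_0^T\|Z_t\|^2dt+\int_0^T\!\!\int_E\|U_t(e)\|^2v(de)dt\Big]<\infty.
\end{equation}
Moreover, for $|\gamma|\le k$, $\kappa\ge2$ and $t\le T$,
\begin{equation}\label{mom}
[\pat^\gamma Y_t]_\kappa\le C_\kappa\Big([\pat^\gamma\eta]_\kappa+\int_t^T[\pat^\gamma h_s]_\kappa\,ds\Big).
\end{equation}
\end{lem}

\begin{proof}
Expand $(\eta,h)=\sum_i(\eta_i,h_i)\psi_i$ in an orthonormal basis $(\psi_i)$ of $\HH$. Let $(Y_i,Z_i,U_i)$ be the finite-dimensional solution of \eqref{lin} with data $(\eta_i,h_i)$, given by Lemma \ref{tl}. By \eqref{en}, Parseval's identity and Doob's inequality in $\HH^l$, the series $\sum_i(Y_i,Z_i,U_i)\psi_i$ converges in the norm of \eqref{sq}. Its sum solves \eqref{lin}.

Suppose first that the series is a finite sum. Then, by linearity, $\pat^\gamma(Y,Z,U)(x)$ solves the finite-dimensional equation with data $\pat^\gamma(\eta,h)(x)$ for almost every $x$. So \eqref{en} gives
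\[
|\pat^\gamma Y_t(x)|^2\le C\,\EE\Big[|\pat^\gamma\eta(x)|^2+\int_t^T|\pat^\gamma h_s(x)|^2ds\,\Big|\,\mF_t\Big].
\]
This extends to the full series, because both sides converge in $L^1(P\otimes\mu)$. Raise it to the power $\kappa/2$, apply Jensen's inequality and integrate to obtain \eqref{mom}.
\end{proof}

\begin{thm}\label{smooth}
The solution of \eqref{bsde} has a version $(Y,Z,U)$ that satisfies \eqref{sq} and solves \eqref{bsde} as an equation in $\HH^l$.
\end{thm}

\begin{proof}
Put $\eta:=\varphi(X_T)$ and $Y^0:=0$. Define $h^m_t:=f_0(t,X_{t-},Y^m_{t-})$, and let $Y^{m+1}$ be the first component of $S(\eta,h^m)$. By \eqref{chain}, \eqref{mom} and induction on $m$, we have $\sup_t[\pat^\gamma Y^m_t]_\kappa<\infty$ for all $|\gamma|\le k$ and $\kappa\ge2$. Hence $h^m\in\mathcal H$ and the iteration is well defined.

We show by induction on $|\gamma|$ that these bounds are uniform in $m$. Suppose this holds for all lower orders and all exponents, and put $a_m(t):=[\pat^\gamma Y_t^m]_\kappa$. By \eqref{chain} with $V=(X_s,Y^m_s)$, we have $[\pat^\gamma h^m_s]_\kappa\le C(1+a_m(s))$ for almost every $s$, with $C$ independent of $m$. So \eqref{mom} yields
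\[
a_{m+1}(t)\le C'+C'\int_t^Ta_m(s)\,ds,\qquad a_0=0,
\]
and therefore $a_m(t)\le C'e^{C'(T-t)}$. This completes the induction, and shows that $(h^m)$ is bounded in $\mathcal H$.

Since $f_0$ is Lipschitz in $y$, \eqref{mom} with $\gamma=0$ gives
\[
[Y^{m+1}_t-Y^m_t]_2\le C\int_t^T[Y^m_s-Y^{m-1}_s]_2\,ds.
\]
The left side is thus $O((CT)^m/m!)$, and $h^m$ converges in $L^2(dt\otimes P\otimes\mu)$. Its limit $h$ belongs to $\mathcal H$ by weak compactness. Let $(Y,Z,U):=S(\eta,h)$. By \eqref{mom}, $Y^m\to Y$ in $L^2(dt\otimes P\otimes\mu)$. Hence $h_t=f_0(t,X_t,Y_t)$ for almost every $(t,\omega)$, at all $x$ by continuity. So \eqref{bsde} holds in $\HH^l$. Evaluating at $x$ gives a square integrable solution of \eqref{bsde}, which is the one in Lemma \ref{tl}.
\end{proof}

From now on we use this version.

\section{Classical solutions to BSIPDEs}

The next definition is \cite[Definition 5.1]{CT}. There the regularity of $q$ and $r$ may fail on a null set, which we remove by modifying them on a null set.

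\begin{defn}\label{def}
A triple $(p,q,r)$ is a \emph{classical solution} of \eqref{bsipde} if

(i) $p$ is adapted and, almost surely, c\`adl\`ag in $t$ for each $x$ and $C^2$ in $x$ for each $t$;

(ii) $q$ is $\mP\otimes\mB(\R^n)$ measurable and $C^1$ in $x$, and $r$ is $\mP\otimes\mE\otimes\mB(\R^n)$ measurable and continuous in $x$;

(iii) almost surely, for every closed ball $K$,
\[
\sup_{t\le T}\|p(t)\|_{C^2(K)}+\int_0^T\|q(t)\|^2_{C^1(K)}dt+\int_0^T\!\!\int_E\|r(t,e)\|^2_{C(K)}v(de)dt<\infty;
\]

(iv) almost surely, \eqref{bsipde} holds in integrated form for all $(t,x)$.
\end{defn}

By (i), (iii) and the Arzel\`a--Ascoli theorem, $p$ is c\`adl\`ag in $C^1(K)$. So $\pat p(t-,x)$ makes sense, and $p(t-)$ may be replaced by $p(t)$ in $dt$ integrals. In terms of $N$, equation \eqref{bsipde} reads
\begin{equation}\label{unc}
\begin{gathered}
dp=G\,dt+q^jdW^j_t+\int_Er\,N(de\,dt),\\
G:=-\mL p-\mM q-f(t,x,p,\hat q,\hat r)-\int_E\hat r\,v(de).
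\end{gathered}
\end{equation}
Under (i)--(iii), $G$ is continuous in $x$ for almost every $t$, and $\int_0^T\sup_K|G|\,dt<\infty$. Hence the field
\[
p(t,x)-p(0,x)-\int_0^tG(s,x)\,ds-\int_0^t\!\!\int_Er(s,e,x)\,N(de\,ds)
\]
is continuous in $x$. If \eqref{unc} holds for each fixed $x$, this field is a version of the Brownian integral for which \eqref{unc} holds for all $(t,x)$ at once. It therefore suffices to verify \eqref{unc} for each fixed $x$.

\begin{thm}\label{main}
Under {\rm(C1)--(C4)}, the triple \eqref{formula} is a classical solution of \eqref{bsipde}.
\end{thm}

\begin{proof}
By \eqref{Xcoef} and Theorem \ref{smooth}, $V^x_t:=(X_t-x,Y_t)$ is an It\^o process in $\HH^n\times\HH^l$. Its coefficients do not depend on $x$ and are
\begin{gather*}
\alpha_t=\Big(\bar b(t,X_{t-}),\ -f(t,X_{t-},Y_{t-},Z_t,U_t)-\int_EU_t(e)\,v(de)\Big),\\
\beta^j_t=\big(\sigma^j(t,X_{t-}),Z^j_t\big),\qquad\zeta_t(e)=\big(g(t,e,X_{t-}),U_t(e)\big).
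\end{gather*}
The maps $X_t$, $X_{t-}$ and $X_{t-}+g(t,e,X_{t-})=\phi_{t,e}\circ X_{t-}$ are diffeomorphisms. So \eqref{theta} and Lemma \ref{key}, with $\Phi=X_{t-}$ and $u=p(t-,\cdot)$, turn \eqref{formula} into
\begin{equation}\label{pqr}
\begin{gathered}
p(t,x)=\Theta(V^x_t),\qquad q^j(t,x)=D\Theta(V^x_{t-})\beta^j_t,\\
r(t,e,x)=\Theta(V^x_{t-}+\zeta_t(e))-\Theta(V^x_{t-}).
\end{gathered}
\end{equation}

\emph{Regularity.} Since $\Theta$ is $C^2$ and $x\mapsto V^x_t$ is affine, \eqref{pqr} gives (i) and (ii). For a closed ball $K$, the set $\{V^x_t,V^x_{t-}:t\le T,\ x\in K\}$ is a compact subset of $\mO\times\HH^l$. The maps $\Theta$, $D\Theta$, $D^2\Theta$ and $(\Phi,F)\mapsto\xi(\Phi)$ are bounded on it. Thus
\[
\|p(t)\|_{C^2(K)}+\sup_{x\in K}|X_{t-}^{-1}(x)|\le C_K(\omega),\qquad\|q(t)\|_{C^1(K)}\le C_K(\omega)\|\beta_t\|.
\]
As $g$ is bounded, all the sets $\phi_{t,e}^{-1}(K)$ lie in one larger ball. So \eqref{formula} also gives $\|r(t,e)\|_{C(K)}\le C'_K(\omega)(1+\|U_t(e)\|)$. Together with \eqref{sq} this proves (iii).

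\emph{The equation.} Apply Lemma \ref{ito} to $\Theta(V^x_t)$. By \eqref{pqr}, the Brownian and jump integrands are $q$ and $r$. By \eqref{formula2} and Lemma \ref{key}, for almost every $t$,
\begin{align*}
D\Theta(V^x_{t-})\alpha_t&=-f(t,x,p,\hat q,\hat r)-\int_E\hat r\,v(de)-\pat p\,\bar b,\\
\tfrac12D^2\Theta(V^x_{t-})(\beta^j_t,\beta^j_t)&=-\mM q-\tfrac12\pat^2p\,(\sigma^j,\sigma^j).
\end{align*}
The sum of the two lines is $G$, so \eqref{unc} holds. Finally, $p(T,\cdot)=\varphi\circ X_T\circ X_T^{-1}=\varphi$.
\end{proof}

\begin{rem}
The computation uses only that $Y$ is an It\^o process in $\HH^l$. Taking $Y_t$ to be the identity map for all $t$, we find for $u(t,x):=X_t^{-1}(x)$ that
\[
du=\big[\pat(\pat u\,\sigma^j)\sigma^j-\mL u\big]dt-\pat u\,\sigma^jdW^j_t+\int_E\big[u(t-,\phi_{t,e}^{-1}(x))-u(t-,x)\big]N(de\,dt).
\]
This is the equation for the inverse flow that is derived in Section 3 of \cite{CT}.
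\end{rem}

We turn to uniqueness. In \cite[Theorem 5.3]{CT} it is asserted among all classical solutions, but some integrability has to be required. To see this, let $l=d=1$ and let all coefficients and $\varphi$ vanish. The local martingale $M_t:=1+\int_0^t(T-s)^{-1/2}dW_s$, $t<T$, is a time-changed Brownian motion whose clock tends to infinity. It therefore first reaches $0$ at a time $\tau<T$. Then
\[
p(t,x):=M_{t\wedge\tau},\qquad q(t,x):=(T-t)^{-1/2}\mathbf 1_{\{t\le\tau\}},\qquad r:=0
\]
is a nonzero solution in the sense of Definition \ref{def}.

Condition \eqref{class} below excludes this example. It holds for the solution in Theorem \ref{main}, and for every solution that is bounded by a nonrandom polynomial in $x$.

\begin{thm}\label{uniq}
Assume {\rm(C1)--(C4)}. Let $(p,q,r)$ be a classical solution of \eqref{bsipde} such that
\begin{equation}\label{class}
\EE\sup_{t\le T}|p(t,X_t(x))|^2<\infty\qquad\text{for every }x.
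\end{equation}
Then $(p,q,r)$ is given by \eqref{formula}, up to null sets of $P$, $dt\otimes P$ and $dt\otimes v\otimes P$, respectively.
\end{thm}

\begin{proof}
We mollify, as in the proofs of the It\^o--Wentzell formula in \cite{Kr,CT}. Let $\rho_\eps$ be a standard mollifier and put $J_\eps F:=\rho_\eps*(\mathbf 1_{B_{1/\eps}}F)$. The operator $J_\eps$ is bounded from $C(\bar B_{1/\eps})$ to $\HH$. By \eqref{unc}, (iii) and the stochastic Fubini theorem \cite[Theorem IV.65]{Pr}, $J_\eps p$ is an It\^o process in $\HH^l$ with coefficients $(J_\eps G,J_\eps q,J_\eps r)$.

Fix $x$ and apply Lemma \ref{ito} to $\ev(J_\eps p(t),X_t(x))$. In a direction $(c,a)\in\HH^l\times\R^n$, the first two derivatives of $\ev$ at $(F,y)$ are $c(y)+\pat F(y)a$ and $2\pat c(y)a+\pat^2F(y)(a,a)$. We obtain
\begin{equation}\label{iw}
\begin{aligned}
d\big[p(t,X_t(x))\big]={}&(G+\mL p+\mM q)(t,X_{t-}(x))\,dt+\hat q^j(t,X_{t-}(x))\,dW^j_t\\
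&+\int_E\hat r(t,e,X_{t-}(x))\,N(de\,dt),
\end{aligned}
\end{equation}
at first with $(J_\eps p,J_\eps G,J_\eps q,J_\eps r)$ in place of $(p,G,q,r)$.

The path of $X(x)$ is bounded. Near it, for small $\eps$, the operator $J_\eps$ is convolution with $\rho_\eps$ and commutes with derivatives. So, by (i)--(iii) and dominated convergence, almost surely the $dt$ integrands converge in $L^1(0,T)$, the $dW$ integrands converge in $L^2(0,T)$, and the finitely many jump terms converge. Thus \eqref{iw} holds as written.

By the definition of $G$, \eqref{iw} says that
\[
\big(p(t,X_t(x)),\ \hat q(t,X_{t-}(x)),\ \hat r(t,\cdot,X_{t-}(x))\big)
\]
solves \eqref{bsde}. By \eqref{class} and (iii), its difference from $(Y,Z,U)(x)$ satisfies the hypotheses of Lemma \ref{energy}, with $h=0$ and terminal value $0$. The difference therefore vanishes. Taking rational $x$ and using continuity in $x$, we obtain \eqref{formula2}, and hence \eqref{formula}.
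\end{proof}

\end{document}
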